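\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}

\title{A smaller constant in the Kahn-Kalai conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park and Pham proved the Kahn-Kalai conjecture in the form $p_c\le Kq\log_2(l+1)$. For large $l$, the best value of $K$ so far is just below $4$. We give a short new proof, based on minimizing a relative entropy, which yields $K=e^{\gamma}\ln 2+o(1)\approx 1.235$, where $\gamma$ is Euler's constant. No value below $\ln 2\approx .693$ is possible. For the $\epsilon$-version of the theorem, we obtain the optimal coefficient of $\log(1/\epsilon)$.
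\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $X$ is a set of $N$ atoms, and $\mu_p$ is the law of the random subset of $X$ which keeps each atom independently with probability $p$. For a family $F$ of subsets of $X$, we write $\up F$ for the increasing family formed by all supersets of members of $F$. A family $G$ is a \emph{cover} of $F$ when $F\subset\up G$. The \emph{weight} and the \emph{cost} of a family are
$$\wt_p(G):=\sum_{S\in G}p^{|S|},\qquad f_p(F):=\min\{\wt_p(G): G\text{ covers }F\}.$$
The cost is subadditive, and $f_p(F)\le f_p(G)$ whenever $G$ covers $F$.

If $F$ is a nonempty family of nonempty sets, its \emph{threshold} $p_c(F)$ and its \emph{expectation threshold} $q(F)$ are defined by
$$\mu_{p_c(F)}(\up F)=1/2,\qquad f_{q(F)}(F)=1/2.$$
The union bound gives $q(F)\le p_c(F)$. We call $F$ \emph{$l$-bounded} if none of its members has more than $l$ atoms. (For an increasing family, one applies the results below to its minimal members.) We write $\log$ for the logarithm in base $2$ and $\ln$ for the natural logarithm.

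{\it Example.} Split $X$ into $l$ blocks of size $n$, and let $F$ consist of the sets with exactly one atom in each block. A uniformly random member of $F$ contains a given set $I$ with probability at most $n^{-|I|}$. Hence $f_{1/n}(F)\ge 1$, and $q(F)\le 1/n$. On the other hand, $\mu_p(\up F)=(1-(1-p)^n)^l$, so that
$$\lim_{n\to\infty}n\,p_c(F)=-\ln(1-2^{-1/l})=\ln l+O(1).$$
Thus the ratio $p_c(F)/q(F)$ can be as large as $(\ln 2-o(1))\log l\approx .693\log l$.

Kahn and Kalai \cite{KK} conjectured that this ratio is never more than logarithmic. Talagrand \cite{Tal} proposed a fractional version, which Frankston, Kahn, Narayanan and Park \cite{FKNP} proved by developing the sunflower argument of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}. The full conjecture is now a theorem.

\begin{theorem}[Park-Pham \cite{PP}]\label{thm:PP}
For some absolute constant $K$, every $l$-bounded family $F$ satisfies $p_c(F)\le Kq(F)\log(l+1)$.
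\end{theorem}

Several papers have lowered $K$ in the regime $l\to\infty$. Bell \cite{Bell} obtained $8$, and Tran and Vu \cite{TV} obtained $\approx 3.998$. B.~Park and Vondr\'ak \cite{PV} proved $p_c(F)\le 4q(F)\log(7l)$ for all $l$, and reported an unpublished value $\approx 3.995$ due to Pham. They also remarked that going well below $4$ appears to need a new idea. Our main result is the following, where $\gamma=.5772\dots$ is Euler's constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $l\ge 3$ and every $l$-bounded family $F$,
$$p_c(F)\le q(F)\big(e^{\gamma}\ln l+4\ln\ln l+C\big).$$
In particular, as $l\to\infty$, Theorem \ref{thm:PP} holds with $K=e^\gamma\ln 2+o(1)\approx 1.235$.
\end{theorem}

By the example, this is within a factor $e^\gamma\approx 1.781$ of the best possible constant, while the earlier bounds left a factor $5.76$. We expect the truth to be $K=\ln 2$, but we have not been able to prove this in general (see Remark \ref{rem:open}). We do reach the optimal constant in a companion problem raised by Bell, the dependence on the failure probability $\epsilon$; this is Theorem \ref{thm:eps}.

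Like the earlier proofs, ours follows the \emph{fragments} of \cite{ALWZ,FKNP,PP}, which are the pieces that one must add to a random set to reach $\up F$. Those proofs shrink the fragments in rounds and lose a constant factor in each round by counting. We add atoms in continuous time instead, and complete the random set in the way that disturbs its distribution the least. This is done in Section \ref{sec:spread} for spread families. In Section \ref{sec:K}, an induction on $l$ passes to general families without changing the leading constant.

\section{The spread theorem}\label{sec:spread}

A random set $S$ is \emph{$q$-spread} if $\P(I\subset S)\le q^{|I|}$ for every $I\subset X$. Set $\rho:=e^{-\gamma}=.5614\dots$

Given $q>0$, attach to the atoms independent Poisson clocks of rate $q$, and let $W_t$ be the set of atoms whose clock has rung by time $t$. Then $W_t$ has law $\mu_p$ with $p=1-e^{-qt}\le qt$.

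\begin{theorem}[Spread theorem]\label{thm:spread}
Let $F$ be an $l$-bounded family which has a $q$-spread random member. Then for all $0\le p<1$,
$$1-\mu_p(\up F)\le 12\,l\,(1-p)^{\rho/q}.$$
\end{theorem}

\begin{proof}
For an increasing family $U$, a member $S\in U$ and a set $W\subset X$, define
$$d_U(W,S):=\min\{|T|: T\subset S,\ W\cup T\in U\}.$$
We denote by $\Ent(S)$ the Shannon entropy of a random set $S$, in natural logarithms. Everything rests on the next lemma, in which spreadness plays no role.

\begin{lemma}[Entropy lemma]\label{lem:ent}
Let $S$ be a random member of an increasing family $U$. Put $m(p):=\E\, d_U(W,S)$, where $W$ has law $\mu_p$ and is independent of $S$. Then, as $p\to 0$ with everything else fixed,
$$\int_p^1\frac{m(r)}{r(1-r)}\,dr\le \E|S|\,\ln\frac1p-\Ent(S)+o(1).$$
\end{lemma}

\begin{proof}
We only consider values of $S$ which have positive probability. Call $Z$ a \emph{completion} of the pair $(W,S)$ if
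$$Z\in U\qquad\text{and}\qquad W\subset Z\subset W\cup S.$$
Every pair has a completion, namely $W\cup S$. A \emph{rule} assigns to each pair a probability distribution on its completions. Given a rule and $0<p<1$, let $P_p$ be the law of the output $Z$ when $W$ has law $\mu_p$ and is independent of $S$. Define
$$\Phi(p):=\min_{\text{rules}}\ \sum_{Z\in U}P_p(Z)\ln\frac{P_p(Z)}{\mu_p(Z)}.$$
The sum is a relative entropy, so $\Phi\ge0$. It is jointly continuous in $p$ and the rule, and the rules form a compact set. Hence the minimum is attained and $\Phi$ is continuous on $(0,1)$.

For the rule $Z=W\cup S$, the sum equals $-\Ent(Z)+\E|Z|\ln\frac1p+(N-\E|Z|)\ln\frac1{1-p}$. As $p\to0$, we have $\Ent(Z)\to\Ent(S)$ and $\E|Z|=\E|S|+O(p)$. Therefore
\begin{equation}\label{eq:init}
\Phi(p)\le \E|S|\,\ln\frac1p-\Ent(S)+o(1).
\end{equation}
It remains to bound $\Phi$ from below. Fix $p$ and an optimal rule, and put $g(Z):=P_p(Z)/\mu_p(Z)$.

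{\it Step 1: From each pair, the rule only outputs completions with the smallest value of $g$.}
Suppose that $Z$ is a possible output of some pair, and that this pair has a completion $Z'$ with $g(Z')<g(Z)$. Moving a little mass from $Z$ to $Z'$ changes the sum at the rate $\ln g(Z')-\ln g(Z)\in[-\infty,0)$, which contradicts optimality.

Let $v(W,S)$ be the minimum of $g$ over the completions of $(W,S)$. It is the value of $g$ at a possible output, so it is positive. Since each $Z\in U$ is a completion of $(Z,S)$, it follows that $g>0$ on all of $U$.

{\it Step 2: The function $g$ is decreasing on $U$.}
Fix an atom $x$, and suppose that
$$\Delta:=\max\Big\{\frac{g(Z\cup\{x\})}{g(Z)}: Z\in U,\ x\notin Z\Big\}>1.$$
Let $M$ be the family of sets $Z$ attaining this maximum, and let $M^+:=\{Z\cup\{x\}:Z\in M\}$. By the definition of $g$,
\begin{equation}\label{eq:ratio}
P_p(M^+)=\Delta\,\frac p{1-p}\,P_p(M)>0.
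\end{equation}
Consider a pair $(W,S)$ which has a possible output $Z\cup\{x\}$ with $Z\in M$. Then $x\in W$, as otherwise $Z$ would be a completion of $(W,S)$ with a smaller value of $g$. Put $W^-:=W\setminus\{x\}$, and let $Z'$ be any possible output of $(W^-,S)$. Notice that $Z'\cup\{x\}$ is a completion of $(W,S)$, and that $Z$ is a completion of $(W^-,S)$. Using Step 1 for both pairs, we get
$$g(Z'\cup\{x\})\ge g(Z\cup\{x\})=\Delta\, g(Z)\ge\Delta\, g(Z').$$
As $\Delta>1$, this forces $x\notin Z'$ and $Z'\in M$. So whenever $(W,S)$ can be sent into $M^+$, the pair $(W^-,S)$ is sent into $M$ with probability one. The map $(W,S)\mapsto(W^-,S)$ is injective on these pairs, and $\mu_p(W)=\frac p{1-p}\mu_p(W^-)$. Hence $P_p(M^+)\le\frac p{1-p}P_p(M)$, contradicting \eqref{eq:ratio}.

As a consequence, $v(W,S)$ is decreasing in $W$. Indeed, if $Z$ is a possible output of $(W,S)$, then $Z\cup\{x\}$ is a completion of $(W\cup\{x\},S)$, and $g(Z\cup\{x\})\le g(Z)$.

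{\it Step 3: Differentiating in $p$.}
Keep the rule, and the functions $g$ and $v$, fixed. Let $D(r):=\sum_{Z\in U}P_r(Z)\ln\big(P_r(Z)/\mu_r(Z)\big)$. Each $P_r(Z)$ is a polynomial in $r$ which is positive at $r=p$, and these polynomials add up to $1$. Also, $\frac{d}{dr}\ln\mu_r(Z)=\frac{|Z|-rN}{r(1-r)}$. Thus
$$D'(p)=\frac{d}{dr}\Big|_{r=p}\ \sum_{Z\in U}P_r(Z)\ln g(Z)\ -\ \frac{\E|Z|-pN}{p(1-p)}.$$
By Step 1, the sum on the right is the expectation of $\ln v(W,S)$ when $W$ has law $\mu_r$. By Step 2, this is decreasing in $r$. Moreover, $\E|Z|-pN=\E|Z\setminus W|\ge m(p)$, because $Z\setminus W\subset S$ and $Z\in U$. We conclude that
$$D'(p)\le-\frac{m(p)}{p(1-p)}.$$
Since $\Phi\le D$, with equality at $p$, the upper right derivative of $\Phi$ at $p$ obeys the same bound. This holds for every $p$, and $\Phi$ is continuous, so $\Phi(p)-\Phi(p')\ge\int_p^{p'}\frac{m(r)}{r(1-r)}dr$ for all $p<p'<1$. Now use $\Phi(p')\ge0$, let $p'\to1$, and compare with \eqref{eq:init}.
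\end{proof}

We return to Theorem \ref{thm:spread}. Let $U=\up F$, let $S$ be a $q$-spread random member of $F$ independent of the clocks, and put
$$u(t):=\E\, d_U(W_t,S).$$
The function $u$ is decreasing and $u(0)\le l$. It is a polynomial in $e^{-qt}$ with no constant term, which justifies all changes in the order of integration below. Since $\P(W_t\notin U)\le u(t)$, it suffices to show that $u(t)\le 12\,l\,e^{-\rho t}$.

Fix $t\ge 0$ and condition on $W_t=A$. For each value of $S$, choose a smallest $T\subset S$ with $A\cup T\in U$. Then $\P(T=I)\le\P(I\subset S)\le q^{|I|}$ for all $I$, whence $\Ent(T)\ge\E|T|\ln(1/q)$. The set $T$ is a random member of the increasing family $U_A:=\{B:A\cup B\in U\}$, and $d_{U_A}(W,T)\ge d_U(A\cup W,S)$ for every $W$.

Apply Lemma \ref{lem:ent} to $T$ and $U_A$, with $p=1-e^{-q\delta}=(1+o(1))q\delta$. The substitution $r=1-e^{-qs}$ gives $\frac{dr}{r(1-r)}=\frac{q\,ds}{1-e^{-qs}}\ge\frac{ds}s$. Averaging over the finitely many $A$, we obtain
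\begin{equation}\label{eq:key}
\int_\delta^\infty \frac{u(t+s)}s\,ds\le u(t)\ln\frac1\delta+o(1)\qquad(\delta\to0).
\end{equation}

The rest is calculus. Euler's constant enters through the classical formula
$$\int_\delta^\infty \frac{e^{-\rho s}}{s}\,ds=-\ln(\rho\delta)-\gamma+o(1)=\ln\frac1\delta+o(1),$$
which turns \eqref{eq:key} into
\begin{equation}\label{eq:gamma}
\int_0^\infty\frac{u(t+s)-e^{-\rho s}u(t)}s\,ds\le0\qquad\text{for all }t\ge0.
\end{equation}
Multiply by $e^{\rho t}$ and integrate over $0\le t\le\sigma$. For each $s$, we have
$$\int_0^\sigma e^{\rho t}\big(u(t+s)-e^{-\rho s}u(t)\big)dt=\int_0^se^{-\rho(s-y)}\big(e^{\rho\sigma}u(\sigma+y)-u(y)\big)dy.$$
Therefore
\begin{equation}\label{eq:renewal}
e^{\rho\sigma}\int_0^\infty w(y)u(\sigma+y)\,dy\le\int_0^\infty w(y)u(y)\,dy,\qquad\text{where } w(y):=\int_0^\infty\frac{e^{-\rho z}}{y+z}\,dz.
\end{equation}
Clearly $w(y)\le 1/(\rho y)$. From $\int_0^a w(y)\,dy=\int_0^\infty e^{-\rho z}\ln(1+a/z)\,dz$ and $\ln(1+y)\le\sqrt y$, we also get
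$$\int_0^1w(y)\,dy\ge e^{-\rho}\cdot2\ln2>.79,\qquad \int_0^2w(y)\,dy\le\sqrt{2\pi/\rho}<3.35.$$
To handle the range $y\ge2$, rewrite \eqref{eq:key} as $\int_1^\infty\frac{u(t+s)}sds\le\int_0^1\frac{u(t)-u(t+s)}sds$ and integrate over $0\le t\le1$. As $u$ is decreasing and $\int_0^1(u(t)-u(t+s))dt\le s\,u(0)$, this gives
$$\int_2^\infty\frac{u(y)}y\,dy\le\int_1^\infty\frac{u(1+s)}s\,ds\le u(0)\le l.$$
So the right side of \eqref{eq:renewal} is at most $(3.35+1/\rho)l\le 5.14\,l$, while the left side is at least $.79\,e^{\rho\sigma}u(\sigma+1)$. Since $5.14\,e^\rho/.79<12$, we have $u(t)\le12\,l\,e^{-\rho t}$ for $t\ge1$. For $t<1$, this bound follows from $u(t)\le l$.
\end{proof}

\section{Reducing the constant $K$ to $1.235$}\label{sec:K}

A family of cost $1/2$ need not have a $q$-spread random member. The integral and fractional expectation thresholds were recently shown to agree up to a constant factor \cite{OAI}, but here we cannot afford to lose such a factor. Instead, we first collect a set of size $O(\log^2l)$, beyond which the family is almost exactly $q$-spread.

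Fix $0<q\le 1$, and let $\tau(F)$ be the first time $t$ at which $W_t\in\up F$. Set
$$b(l):=e^\gamma\ln l+4\ln\ln l.$$
As in \cite{TV}, we weaken the hypothesis on the cost slightly so that an induction can run.

\begin{theorem}\label{thm:ind}
For every $0<\theta<1/2$, there are constants $l_0\ge3$ and $C_\theta$, depending only on $\theta$, with the following property. If $l\ge l_0$, $F$ is $l$-bounded and $f_q(F)\ge\frac12-\frac1l$, then
$$\E\, e^{\theta\tau(F)}\le C_\theta\, e^{\theta b(l)}.$$
\end{theorem}

\begin{proof}
Choose $l_0\ge3$ such that $f_0:=\frac12-\frac1{l_0}>\theta$. For $l\ge3$, put
$$k:=\lfloor3\ln^2l\rfloor,\qquad q':=qe^{1/\ln l},\qquad\rho':=\rho e^{-1/\ln l},\qquad t_0:=\frac{\ln(12l)}{\rho'}.$$
As $l\to\infty$, we have $t_0=e^\gamma\ln l+O(1)$ and $b(k)=(2e^\gamma+o(1))\ln\ln l$. Since $2e^\gamma<4$, there is $l_1=l_1(\theta)\ge l_0$ such that for all $l>l_1$,
\begin{equation}\label{eq:param}
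l_0\le k\le l/2,\qquad\rho'\ge.55,\qquad\frac{\ln55}\theta+b(k)+t_0\le b(l).
\end{equation}
We use induction on $l$, with the range $l_0\le l\le l_1$ as the base. We need two lemmas.

For $W\subset X$, let $F'_W$ be the family of minimal members of $\{S\setminus W:S\in F\}$. It is $l$-bounded and covers $F$. Call an atom $x\in Z$ \emph{pivotal} for $Z$ if $Z\in\up F$ and $Z\setminus\{x\}\notin\up F$, and let $\pi(Z)$ be the number of pivotal atoms. These atoms belong to every member of $F$ inside $Z$, so $\pi(Z)\le l$. The first lemma is the counting argument of Park and Pham \cite{PP}, in the product form of \cite{PV}, written as an identity.

\begin{lemma}[Double counting lemma]\label{lem:dc}
For $t>0$, put $a:=q/(e^{qt}-1)\le1/t$. Then
$$\E\wt_q(F'_{W_t})=\E\big[(1+a)^{\pi(W_t)}\,\mathbf 1_{W_t\in\up F}\big].$$
\end{lemma}

\begin{proof}
A set $T$ belongs to $F'_W$ exactly when $T\cap W=\emptyset$, the union $Z=W\cup T$ lies in $\up F$, and all atoms of $T$ are pivotal for $Z$. With $p=1-e^{-qt}$, we have $\mu_p(W)q^{|T|}=\mu_p(Z)a^{|T|}$. Sum over $T$ for each fixed $Z$.
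\end{proof}

The second lemma combines three standard tools: passing to a spread link \cite{ALWZ}, the duality between spread measures and fractional covers \cite{Tal}, and the rounding of a fractional cover by sampling (see, for instance, \cite{FW}). For a family $H$, put $H_J:=\{S\setminus J:J\subset S\in H\}$. Call $J$ a \emph{core} of $H$ if $|J|\le k$ and $H_J$ has a $q'$-spread random member.

\begin{lemma}[Core lemma]\label{lem:core}
If $l\ge4$ and $\wt_q(H)\le e^{2l}$, then the family $G$ of cores of $H$ satisfies $f_q(G)\ge f_q(H)-\frac1l$.
\end{lemma}

\begin{proof}
Let $H^0$ consist of the members of $H$ which contain no core. As $f_q(H)\le f_q(G)+f_q(H^0)$, it is enough to show $f_q(H^0)\le1/l$. We may assume that $H^0$ is nonempty.

Let $S$ be a random member of $H^0$, with an arbitrary distribution, and let $J$ maximize $\P(J\subset S)/(q')^{|J|}$. The maximum is at least $1$, the value at the empty set. By maximality, $S\setminus J$ is $q'$-spread conditionally on $J\subset S$. However, $J$ lies in a member of $H^0$, so it is not a core. Hence $|J|>3\ln^2l$, and
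$$\P(J\subset S)\ge(q')^{|J|}\ge l^3q^{|J|}.$$
Such a $J$ exists for every distribution of $S$. By the minimax theorem, there is a probability distribution $(\lambda_J)_{J\subset X}$ such that
$$\sum_{J\subset S}\lambda_Jq^{-|J|}\ge l^3\qquad\text{for every }S\in H^0.$$
Put $B:=2l+3\ln l$, and select each set $J$ independently with probability $1-\exp(-B\lambda_Jq^{-|J|}/l^3)$. The selected sets have expected weight at most $B/l^3$. A given $S\in H^0$ contains no selected set with probability at most $e^{-B}$; when this happens, we add $S$ itself. The result is a cover of $H^0$ whose expected weight is at most
\[
\frac B{l^3}+e^{2l-B}=\frac{2l+3\ln l+1}{l^3}\le\frac1l.\qedhere
\]
\end{proof}

{\it The base.} Let $l_0\le l\le l_1$ and $h(t):=\P(\tau(F)>t)$. The weight of $F'_{W_t}$ equals $1$ if $W_t\in\up F$, and is at least $f_q(F)\ge f_0$ otherwise. By Lemma \ref{lem:dc},
$$f_0\,h(t)\le\E\big[(1+a)^{\pi(W_t)}-1\big]\le e^{l_1/t}\,a\,\E\,\pi(W_t).$$
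For $p=1-e^{-qt}$, the Margulis-Russo formula reads $\frac d{dp}\mu_p(\up F)=\E\,\pi(W_t)/p$. Since $dp/dt=q(1-p)$, it gives $-h'(t)=a\,\E\,\pi(W_t)$. Therefore
$$h(t)\le\exp\Big(-f_0\int_0^te^{-l_1/s}ds\Big).$$
As $f_0>\theta$, this bounds $\E\,e^{\theta\tau(F)}$ by a finite number depending only on $\theta$. We take this number as $C_\theta$, which settles the base because $b(l)>0$.

{\it The induction step.} Let $l>l_1$. We reach $\up F$ in three stages. Each stage uses only the rings which occur after the previous stage has ended. By the strong Markov property, these form a fresh copy of the process.

In the first stage, let $V_i$ be the set of atoms which ring during $(i-1,i]$. By Lemma \ref{lem:dc}, $\E\wt_q(F'_{V_i})\le2^l$. Let $\tau_1$ be the first $i\ge1$ with $\wt_q(F'_{V_i})\le e^{2l}$, and let $H$ be the corresponding family $F'_{V_i}$. The trials are independent, and by Markov's inequality each fails with probability at most $1/e$. Thus
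$$\E\,e^{\theta\tau_1}\le\sum_{i\ge1}e^{i/2}e^{-(i-1)}<5.$$

In the second stage, we wait for a time $\tau_2$ until the new atoms contain a core $J$ of $H$. The family $G$ of cores is $k$-bounded. Since $H$ covers $F$, Lemma \ref{lem:core} gives $f_q(G)\ge\frac12-\frac2l\ge\frac12-\frac1k$. By the induction hypothesis, conditionally on the first stage,
$$\E\,e^{\theta\tau_2}\le C_\theta\, e^{\theta b(k)}.$$

In the third stage, we wait for a time $\tau_3$ until the new atoms contain a member of $H_J$. Condition on the first two stages. Theorem \ref{thm:spread}, with $q'$ in place of $q$ and $p=1-e^{-qt}$, gives $\P(\tau_3>t)\le12\,l\,e^{-\rho't}=e^{-\rho'(t-t_0)}$. Hence
$$\E\,e^{\theta\tau_3}\le\frac{\rho'}{\rho'-\theta}\,e^{\theta t_0}\le11\,e^{\theta t_0}.$$

The last two stages supply a member of $H$, and its union with $V_{\tau_1}$ contains a member of $F$. So $\tau(F)\le\tau_1+\tau_2+\tau_3$, and by \eqref{eq:param},
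\[
\E\,e^{\theta\tau(F)}\le55\,C_\theta\, e^{\theta(b(k)+t_0)}\le C_\theta\, e^{\theta b(l)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:ind} with $q=q(F)$, $\theta=1/4$, and $\max(l,l_0)$ in place of $l$. By Markov's inequality, there is an absolute constant $C$ such that $\P(\tau(F)>b(l)+C)\le1/2$. Hence $p_c(F)\le1-e^{-q(b(l)+C)}\le q(b(l)+C)$.
\end{proof}

\begin{remark}\label{rem:open}
The bound $p_c(F)\le(1+o(1))q(F)\ln l$, which would match the example, remains open. Inequality \eqref{eq:gamma} alone cannot give it, since $u(t)=e^{-\rho t}$ satisfies \eqref{eq:gamma} with equality. The present section loses nothing in the leading term, so it would be enough to prove Theorem \ref{thm:spread} for every $\rho<1$, with $12$ replaced by any constant depending on $\rho$.

When $F$ is the family of bases of a matroid, as it is in the example, the sharp bound does hold. In this case $H_J$ is also the family of bases of a matroid, and a standard rank argument (compare \cite{Karger}) handles the third stage. If $W$ has corank $c$ in this matroid, then every basis has at least $c$ atoms outside the span of $W$. By spreadness, there are at least $c/q'$ atoms outside the span, and each of them lowers the corank by one. So the expected corank at time $t$, and with it $\P(\tau_3>t)$, is at most $l\,e^{-tq/q'}$. Leaving the first two stages unchanged, we get $p_c(F)\le q(F)(\ln l+4\ln\ln l+O(1))$.
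\end{remark}

\section{The theorem for arbitrarily small $\epsilon$}

How large must $p$ be to guarantee $\mu_p(\up F)\ge1-\epsilon$? Bell \cite{Bell} showed that $p=48\,q(F)\log(l/\epsilon)$ suffices, which is the right order of magnitude. Tran and Vu \cite{TV}, working with random sets of a fixed size and small $\epsilon$, lowered the coefficient of $\log l$ to $\approx3.998$, with coefficient $96$ for $\log(1/\epsilon)$. Theorem \ref{thm:ind} lowers these two coefficients simultaneously, to $\approx1.235$ and to any number above $2\ln2\approx1.386$. The second value is optimal.

\begin{theorem}\label{thm:eps}
For every $\delta>0$, there is a constant $C(\delta)$ with the following property. If $l\ge3$, $F$ is $l$-bounded, $0<\epsilon<1$ and
$$1\ge p\ge q(F)\Big(e^\gamma\ln l+4\ln\ln l+(2+\delta)\ln\frac1\epsilon+C(\delta)\Big),$$
then $\mu_p(\up F)\ge1-\epsilon$. The statement becomes false if $2+\delta$ is replaced by a number less than $2$.
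\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:ind} with $q=q(F)$, $\theta=1/(2+\delta)$, and $\max(l,l_0)$ in place of $l$. Markov's inequality gives
$$\P(\tau(F)>t)\le C_\theta\, e^{\theta(b(l)+b(l_0)-t)}.$$
Take $C(\delta):=b(l_0)+\theta^{-1}\ln C_\theta$ and $t=p/q$. Then the right side is at most $\epsilon$. As $1-e^{-qt}\le p$, the first claim follows.

For the second claim, let $F$ consist of all $N$ singletons. Then $q(F)=1/(2N)$ and $1-\mu_p(\up F)=(1-p)^N$. For fixed $\epsilon$ and $N\to\infty$, the smallest $p$ with $\mu_p(\up F)\ge1-\epsilon$ is $(2+o(1))q(F)\ln(1/\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\end{document}
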